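\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[font=footnotesize,labelfont=bf]{caption}
\usepackage{tikz}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\DontPrintSemicolon
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\dist}{dist}
\newcommand{\aag}{\alpha_{\mathrm{agent}}}
\newcommand{\afr}{\alpha_{\mathrm{free}}}
\newcommand{\dap}{\textsc{Descend-and-Pull}}

\title{Individually Fair Centers in Euclidean Space}
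\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How close to everyone can $k$ facilities be placed?
If each of $n$ agents measures her trip against the radius of the smallest ball around her that holds $n/k$ agents, what ratio can be promised to all of them at once?

Jung, Kannan, and Lutz showed that a ratio of $2$ is achievable in every metric space, and that in Euclidean space no ratio below $\sqrt2$ is.
We close this gap.
When centers are chosen from among the agents, the optimal ratio is exactly $2$ for every $k\ge 8$, already in the plane.
When centers may be placed anywhere, it is $2-\Theta(1/k^2)$ in every dimension $d\ge2$, with constants independent of $d$.
The upper bound comes from a polynomial-time local search on a quadratically perturbed radius function, and the lower bounds come from odd polygons.

We also study the value of spare centers.
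In any fixed dimension $d \ge 2$, allowing $k+e$ freely placed centers improves the optimal ratio to $2-\Theta((e+1)^2/k^2)$ for $0 \le e\le (k-8)/5$.
Over the same range, spare centers chosen from among the agents give no improvement at all.
\end{abstract}

\section{Introduction}\label{sec:intro}

We ask whether Euclidean geometry makes it easier to locate facilities fairly.
Suppose that $k$ schools, clinics, or polling places are to serve $n$ residents of a region.
What can each resident be guaranteed about her distance to the nearest one?

A single distance bound for everybody is a poor answer when population density varies, since a trip that is short in the countryside is long in a city.
\citet{jkl20} proposed a benchmark that adapts to density.
An average facility serves $n/k$ people, so each agent is assigned a \emph{neighborhood radius}: the distance she must travel to reach $n/k$ agents.
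A set of centers is \emph{$\alpha$-fair} if every agent has a center within $\alpha$ times her neighborhood radius.
This criterion, usually called \emph{individual fairness}, has become one of the standard fairness notions in clustering.

Its basic extremal question is how small $\alpha$ can be made in a given space.
\citet{jkl20} showed that the answer is $1$ on the line, and that it is $2$ over all metric spaces, with a lower bound that uses a graph metric.
For the plane, which is the setting of their applications, and for Euclidean spaces of higher dimension, they placed the answer between $\sqrt2$ and $2$.
\citet{kp24} list the question of whether $2$ can be improved in Euclidean space as an open problem.

There are reasons to expect an improvement.
The analysis behind the factor $2$ is tight only when two balls of equal radius touch at a single point.
Moreover, for the related notion of proportional fairness, passing to Euclidean space improves the guarantee of the standard greedy rule from $1+\sqrt2$ to $2$ \citep{chen19,ms20}.
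We will see that for individual fairness the gain is either zero or vanishing in $k$, according to where centers may be placed, and we determine its order in the second case.

\subsection{Our Contributions}

We consider two models.
\emph{Agent centers} must be located at agents, as in \citet{jkl20}.
\emph{Free centers} may be located anywhere in $\R^d$; this is the Steiner variant that they mention but do not study.

Our first result settles the original question.
\begin{theorem}[Informal statement of Theorem~\ref{thm:agent-lb}]
With agent centers in $\R^d$, the optimal fairness factor is exactly $2$ for all $d\ge2$ and $k\ge8$.
\end{theorem}
The construction is elementary.
As a warmup, in Section~\ref{sec:warmup} we give an even simpler family which rules out every constant below $2$.

Our second result is that free centers are strictly more powerful, by an amount that we determine up to absolute constants.
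\begin{theorem}[Informal statement of Theorems~\ref{thm:free-ub} and~\ref{thm:free-lb}]
With free centers in $\R^d$, for all $d\ge2$ and $k\ge 8$ the optimal fairness factor lies between $2-44/k^2$ and $2-1/(48k^2)$.
The upper bound is attained in polynomial time.
\end{theorem}
The algorithm appears in Section~\ref{sec:upper}.
Before opening a center it walks to a local minimum of a potential that trades an agent's radius against her distance from the start of the walk.
Local optimality certifies that one slightly displaced center serves all overlapping neighborhoods with room to spare.
The matching lower bound appears in Section~\ref{sec:lower}.

Finally, in Section~\ref{sec:spare} we allow $e$ centers beyond the $k$ that define the radii.
For fixed $d\ge2$ and $0\le e\le(k-8)/5$, the optimal factor with free centers is $2-\Theta((e+1)^2/k^2)$, while with agent centers it remains $2$.

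\subsection{Related Work}
Three lines of research bear on our results.

\subsubsection*{Individual Fairness}
The closest prior work is that of \citet{jkl20}, whose Euclidean lower bound consists of three unit squares.
Our lower bounds follow their plan of using several distant copies of a polygon, each needing more than its share of the centers.
As they observe, a $2$-fair solution is a density net in the sense of \citet{cdg06}.
Finding the best factor for a given instance is a special case of priority $k$-center \citep{plesnik87,bajpai21}.
Much subsequent work treats fairness as a constraint under which to optimize a clustering or facility location cost \citep{mv20,nc21,vy22,dkm26}.
Those results compare an algorithm with the best fair solution of an instance, whereas we ask which fairness factors can be guaranteed to exist.

\subsubsection*{Proportional Clustering}
\citet{chen19} ask that no group of $n/k$ agents be able to improve by a factor $\rho$ by moving to a new center, and achieve $\rho=1+\sqrt2$.
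\citet{ms20} obtain $\rho=2$ for free centers in Euclidean space.
Recently, \citet{cdo26} showed that $2$ is the optimal factor over all metric spaces when every agent is a feasible center.
\citet{kp24} relate proportional and individual fairness to each other and to axioms from multiwinner voting.

\subsubsection*{Geometric and Variational Tools}
Perturbing a function by a small quadratic in order to find a point with a useful optimality condition is a classical device, familiar from the smooth variational principle of \citet{bp87}.
We use a discrete form of this idea and prove what we need directly.
Section~\ref{sec:spare} borrows two further ideas.
One is the observation that a unit ball holds at most two points at pairwise distance greater than $\sqrt3$, which \citet{nss20} used for the Euclidean $k$-supplier problem.
The other is the shifted grid of \citet{hm85}.

\section{Preliminaries}\label{sec:prelims}

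\subsection{The Model}

An \emph{instance} $(P,k)$ consists of a multiset $P$ of $n$ points of $\R^d$, called \emph{agents}, and an integer $1\le k\le n$.
As in \citet{jkl20}, several agents may share a location, and they are counted with multiplicity.
We write $\norm{\cdot}$ for the Euclidean norm and $B(p,s)$ for the closed ball of radius $s$ around $p$.

\begin{definition}[Neighborhoods]
The \emph{radius} and the \emph{neighborhood} of an agent $p$ are
\[
r(p)=\min\{s\ge0:\abs{P\cap B(p,s)}\ge n/k\}
\qquad\text{and}\qquad
N(p)=P\cap B(p,r(p)).
\]
Agents $p$ and $p'$ are \emph{adjacent} if $N(p)\cap N(p')\ne\emptyset$.
In particular, every agent is adjacent to herself.
\end{definition}

\begin{definition}[Individual fairness \citep{jkl20}]
For $\alpha\ge1$, a point $x$ \emph{$\alpha$-serves} an agent $p$ if $\norm{p-x}\le\alpha\, r(p)$.
A set $X\subseteq\R^d$ is \emph{$\alpha$-fair} if every agent is $\alpha$-served by some $x\in X$.
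\end{definition}

For an integer $e\ge0$, let $\afr(k,e,d)$ be the infimum of those $\alpha$ for which every instance $(P,k)$ in $\R^d$ has an $\alpha$-fair set of at most $k+e$ points.
Define $\aag(k,e,d)$ in the same way, with the added requirement $X\subseteq P$.
The radii are always computed from $k$, and the standard problem is the case $e=0$.
Both quantities are nondecreasing in $d$: for free centers this holds because projecting a center onto a subspace that contains $P$ brings it no farther from any agent.
It therefore suffices to prove lower bounds in the plane.

\subsection{The Greedy Rule}

We will use two immediate consequences of the definitions.
\begin{observation}\label{obs:basic}
Adjacent agents $p,p'$ satisfy $\norm{p-p'}\le r(p)+r(p')$.
Any collection of pairwise nonadjacent agents has at most $k$ members.
\end{observation}
The first claim is the triangle inequality through a shared agent.
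The second holds because disjoint neighborhoods contain at least $n/k$ agents each.

\begin{proposition}[\citealp{jkl20}]\label{prop:greedy}
Every instance has a $2$-fair set $X\subseteq P$ with $\abs X\le k$.
Hence $\afr(k,e,d)\le\aag(k,e,d)\le2$.
\end{proposition}
Their rule repeatedly opens a center at a remaining agent $p$ of least radius and discards all agents adjacent to $p$.
By Observation~\ref{obs:basic} it opens at most $k$ centers, and each discarded agent $p'$ has $\norm{p-p'}\le r(p)+r(p')\le2r(p')$.

\section{Warmup: Regular Polygons}\label{sec:warmup}

On a line, one can sweep from left to right without wasting any part of a center's reach.
A large polygon looks locally like a line, but the sweep must eventually return to where it began.
This alone rules out every constant below $2$.

\begin{observation}\label{obs:polygon}
If $k=3t+1$ for an integer $t\ge1$, then $\aag(k,0,2)\ge2\cos(\pi/k)$.
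\end{observation}
\begin{proof}
Take three regular $k$-gons of side length $1$, at pairwise distance greater than $2$, with one agent at each vertex.
Then $n/k=3$ and every radius equals $1$.
Nonconsecutive vertices of a polygon are at distance at least $2\cos(\pi/k)$.
So for $\alpha<2\cos(\pi/k)$, an agent center $\alpha$-serves at most three agents, all on its own polygon.
Each polygon then needs $t+1$ centers, and $3(t+1)>k$.
\end{proof}

The case $t=1$ is the $\sqrt2$ example of \citet{jkl20}.
All agents here have distinct locations, so the limit $2$ does not depend on multiplicities.

This family leaves two questions unanswered.
It never attains $2$, and it gives nothing for free centers: the midpoint of a side is within distance $3/2$ of four vertices, so that $\lceil k/4\rceil$ free centers per polygon achieve the factor $3/2$.
We next show that moving centers away from the agents beats the factor $2$ on every instance.

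\section{An Algorithm for Free Centers}\label{sec:upper}

\subsection{Pulling a Center Inward}

Suppose for a moment that all radii are equal.
The greedy rule loses its factor $2$ on neighborhoods that are tangent to the chosen one.
If these lie on opposite sides of the chosen agent, then no displacement of the center helps them all.
But if the chosen agent is farthest from some point $o$, then the remaining agents lie in a ball with her on its boundary, and a small step toward $o$ brings the center closer to every tangent neighborhood.

When the radii differ, the farthest agent need not have least radius, and the two selection rules conflict.
We reconcile them through one potential.
Given $o\in\R^d$ and $\lambda\in[0,1]$, define
\begin{equation}\label{eq:potential}
\Phi_o(p)=2r(p)^2-\lambda\norm{p-o}^2 .
\end{equation}
The coefficient $2$ is chosen so that the chosen agent's own radius cancels in the following bound.

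\begin{lemma}[Pulling]\label{lem:pull}
Let $p$ and $p'$ be adjacent agents with $\Phi_o(p)\le\Phi_o(p')$, and let $x=(1-\lambda)p+\lambda o$.
Then
\[
\norm{p'-x}^2\le4(1-\lambda)\,r(p')^2+\lambda^2\norm{p'-o}^2 .
\]
\end{lemma}
\begin{proof}
Expanding squares gives the identity
\[
\norm{p'-x}^2=(1-\lambda)\norm{p'-p}^2+\lambda\norm{p'-o}^2-\lambda(1-\lambda)\norm{p-o}^2 .
\]
By Observation~\ref{obs:basic} we have $\norm{p'-p}^2\le(r(p)+r(p'))^2\le2r(p)^2+2r(p')^2$.
Therefore
\begin{align*}
\norm{p'-x}^2
&\le(1-\lambda)\bigl(2r(p')^2+\Phi_o(p)\bigr)+\lambda\norm{p'-o}^2\\
&\le(1-\lambda)\bigl(2r(p')^2+\Phi_o(p')\bigr)+\lambda\norm{p'-o}^2\\
&=4(1-\lambda)\,r(p')^2+\lambda^2\norm{p'-o}^2 .\qedhere
\end{align*}
\end{proof}

The saving is linear in $\lambda$ and the error is quadratic, so a small $\lambda$ yields a net gain provided that $\norm{p'-o}/r(p')$ is bounded.
No such bound holds across a whole instance.
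However, Lemma~\ref{lem:pull} compares only adjacent agents.
A \emph{local} minimum of $\Phi_o$ is therefore enough, and we need only control how far a walk through agents of similar radius can travel.

\begin{definition}[Confined sets]\label{def:confined}
For $s\ge0$, an \emph{$s$-chain} is a sequence of agents $p_0,\ldots,p_t$ with radii in $[s,3s/2]$, in which consecutive agents are adjacent.
A set $D\subseteq P$ is \emph{$L$-confined} if, for every $s\ge0$, every $s$-chain in $D$ satisfies $\norm{p_t-p_0}\le Ls$.
\end{definition}

\begin{lemma}\label{lem:confined}
In every instance $(P,k)$, the set $P$ is $6k$-confined.
\end{lemma}
\begin{proof}
Given an $s$-chain, let $p_0,\ldots,p_t$ be a shortest $s$-chain with the same endpoints.
By minimality, the agents $p_0,p_2,p_4,\ldots$ are pairwise nonadjacent.
Observation~\ref{obs:basic} gives $\lfloor t/2\rfloor+1\le k$, and so $t<2k$.
It also shows that each step has length at most $3s$.
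Hence $\norm{p_t-p_0}\le6ks$.
\end{proof}

\subsection{A \texorpdfstring{$(2-\Omega(k^{-2}))$}{(2 - Omega(1/k2))}-Fair Rule}

We state the algorithm for a general confined set $D$, since we will use it again in Section~\ref{sec:spare}.
Radii and neighborhoods always refer to the full instance.

\begin{algorithm}[ht]
\caption{\dap}\label{alg:dap}
\KwIn{Instance $(P,k)$, number $L\ge6$, and an $L$-confined set $D\subseteq P$}
\KwOut{at most $k$ centers that $\sqrt{4-3/L^2}$-serve every agent in $D$}
$\lambda\gets1/L^2$, \ $U\gets D$, \ $X\gets\emptyset$\;
\While{$U\ne\emptyset$}{
  $o\gets$ an agent of least radius in $U$\;
  $s\gets r(o)$, \ $p\gets o$\;
  \While{some $p'\in U$ adjacent to $p$ has $r(p')\le3s/2$ and $\Phi_o(p')<\Phi_o(p)$}{
    $p\gets p'$\;
  }
  $X\gets X\cup\{(1-\lambda)p+\lambda o\}$\;
  Remove from $U$ every agent adjacent to $p$\;
}
\Return $X$\;
\end{algorithm}

Each round of \dap{} begins at the agent that the greedy rule would choose.
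It descends in the potential \eqref{eq:potential} and stops at an agent $p$, which we call the \emph{anchor} of the round.
It then opens a center a short way from the anchor, in the direction of the starting point.

\begin{proposition}\label{prop:dap}
If $L\ge6$ and $D$ is $L$-confined, then Algorithm~\ref{alg:dap} returns at most $k$ centers, and every agent in $D$ is $\alpha_L$-served by one of them, where
\[
\alpha_L=\sqrt{4-3/L^2}\le2-\frac{3}{4L^2}.
\]
\end{proposition}
\begin{proof}
We first count the centers.
Each descent terminates because the potential strictly decreases along it.
A round removes all agents adjacent to its anchor, including the anchor herself.
The anchors are thus pairwise nonadjacent, and there are at most $k$ rounds by Observation~\ref{obs:basic}.

We now show that an agent is served in the round in which she is removed.
Fix a round, with starting agent $o$, scale $s=r(o)$, anchor $p$, and center $x=(1-\lambda)p+\lambda o$.
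Every agent in $U$ has radius at least $s$, so the descent from $o$ to $p$ is an $s$-chain in $D$.
Let $p'\in U$ be adjacent to $p$.
There are two cases.

Suppose first that $r(p')\le3s/2$.
Since the descent stopped at $p$, we have $\Phi_o(p)\le\Phi_o(p')$.
Appending $p'$ to the descent gives another $s$-chain in $D$, so $\norm{p'-o}\le Ls\le L\,r(p')$.
Using Lemma~\ref{lem:pull} and $\lambda L^2=1$, we obtain
\[
\norm{p'-x}^2\le\bigl(4-4\lambda+\lambda^2L^2\bigr)\,r(p')^2=(4-3\lambda)\,r(p')^2=\alpha_L^2\,r(p')^2 .
\]

Suppose instead that $r(p')>3s/2$.
Confinement gives $\norm{p-o}\le Ls$, and the descent gives $\Phi_o(p)\le\Phi_o(o)=2s^2$.
It follows that
\[
2r(p)^2\le2s^2+\lambda\norm{p-o}^2\le3s^2
\qquad\text{and}\qquad
\norm{p-x}=\lambda\norm{p-o}\le\frac sL\le\frac s6 .
\]
By Observation~\ref{obs:basic} and the triangle inequality,
\[
\norm{p'-x}\le r(p')+r(p)+\norm{p-x}
\le r(p')+\Bigl(\sqrt{3/2}+\tfrac16\Bigr)s
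\le r(p')+1.4\,s\le1.94\,r(p').
\]
Since $\alpha_L\ge\sqrt{4-1/12}>1.97$, the agent $p'$ is $\alpha_L$-served in this case too.
\end{proof}

\begin{theorem}\label{thm:free-ub}
For all $k\ge1$ and $d\ge1$,
\[
\afr(k,0,d)\le2-\frac1{48k^2}.
\]
For rational inputs, centers attaining this bound can be computed in polynomial time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:confined} we may apply Proposition~\ref{prop:dap} with $D=P$ and $L=6k$.
There are at most $k$ rounds, each with at most $n$ descent steps.
Every comparison can be made using squared distances, and each center is a rational convex combination of two input points.
\end{proof}

The dimension plays no part in this argument.
The dependence on $k$ enters only through the length of a chain, and we show next that long chains are a real obstacle.

\section{Lower Bounds}\label{sec:lower}

The polygons of Section~\ref{sec:warmup} are easy for free centers because consecutive neighborhoods overlap deeply.
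A harder instance should consist of neighborhoods that merely touch.
If nearly all agents sit at the points of contact, then each agent lies in two of these neighborhoods, and the budget allows one center for every two of them.
On a nearly straight chain, a center can serve two of them but not three.
Closing the chain into an odd cycle then wastes half of a center.

\begin{example}[Beaded polygons]\label{ex:beads}
Let $e\ge0$, let $t=2e+3$, and let $m\ge5$ be an odd integer with $tm\le2k-1$.
The instance consists of the following pieces, placed in the plane at pairwise distance greater than $4$.
\begin{itemize}
\item There are $t$ regular $m$-gons of side length $2$. Each has one agent at every vertex and $k$ agents at the midpoint of every side.
\item There are $b=k-(tm+1)/2$ piles, each consisting of $2k+1$ agents at a single point.
\end{itemize}
\end{example}

Since $tm$ is odd and at most $2k-1$, the number $b$ is a nonnegative integer.
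One polygon is shown in Figure~\ref{fig:beads}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\foreach \i in {0,...,4}{
  \draw[fill=blue!10,draw=blue!50] ({90+72*\i}:1.7013) circle (1);
}
\draw[gray] (90:1.7013)--(162:1.7013)--(234:1.7013)--(306:1.7013)--(18:1.7013)--cycle;
\foreach \i in {0,...,4}{
  \draw[fill=white] ({90+72*\i}:1.7013) circle (0.07);
  \fill ({126+72*\i}:1.3764) circle (0.14);
}
\end{tikzpicture}
\caption{A beaded polygon with $m=5$. Each hollow point is one agent and each solid point is $k$ agents. Every shaded unit disk holds at least $n/k$ agents.}
\label{fig:beads}
\end{figure}

\begin{lemma}\label{lem:beads}
In Example~\ref{ex:beads}, every vertex agent has radius at most $1$.
Suppose that $\alpha<2$ and that $X$ is an $\alpha$-fair set, each of whose points is within distance $\alpha$ of at most two polygon vertices.
Then $\abs X\ge k+e+1$.
\end{lemma}
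\begin{proof}
The number of agents is $n=tm(k+1)+b(2k+1)$, and
\[
k(2k+1)-n=\frac{tm+1}{2}(2k+1)-tm(k+1)=\frac{2k+1-tm}{2}>0 .
\]
Thus $n/k<2k+1$.
A vertex and its two neighboring midpoints hold $2k+1$ agents, so each vertex agent has radius at most $1$.
Each agent in a pile has radius $0$.

Consequently $X$ contains the location of every pile, and has a point within distance $\alpha$ of every vertex.
Because the pieces are more than $4$ apart, no point of $X$ does this for two different pieces.
Each polygon requires $\lceil m/2\rceil=(m+1)/2$ points, and so
\[
\abs X\ge\frac{t(m+1)}2+b=k+\frac{t-1}2=k+e+1 .\qedhere
\]
\end{proof}

\subsection{A Matching Bound for Free Centers}

\begin{theorem}\label{thm:free-lb}
For all $d\ge2$, $e\ge0$, and $k\ge5e+8$,
\[
\afr(k,e,d)\ge2-44\left(\frac{e+1}{k}\right)^2 .
\]
\end{theorem}
\begin{proof}
Let $t=2e+3$, and use Example~\ref{ex:beads} with the largest odd $m$ for which $tm\le2k-1$.
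The assumption $k\ge5e+8$ says that $5t\le2k-1$, so $m\ge5$.

Any three vertices of an $m$-gon include two that are not consecutive, and these are at distance at least $4\cos(\pi/m)$.
Vertices of different polygons are farther apart still.
So if $\alpha<2\cos(\pi/m)$, no point of the plane is within distance $\alpha$ of three vertices.
By Lemma~\ref{lem:beads}, there is then no $\alpha$-fair set of $k+e$ points.
Hence
\[
\afr(k,e,d)\ge2\cos(\pi/m)\ge2-\pi^2/m^2 .
\]
Maximality of $m$ gives $t(m+2)\ge2k$.
Since $m\ge5$ and $t\le3(e+1)$,
\[
m\ge\frac57(m+2)\ge\frac{10k}{7t}\ge\frac{10k}{21(e+1)} .
\]
The claim follows because $(2.1\pi)^2<44$.
\end{proof}

For $e=0$, Theorems~\ref{thm:free-ub} and~\ref{thm:free-lb} together give $\afr(k,0,d)=2-\Theta(k^{-2})$, uniformly over $d\ge2$.

\subsection{Agent Centers Cannot Beat \texorpdfstring{$2$}{2}}

A free center can cut across the corner of a polygon, which is why Theorem~\ref{thm:free-lb} needs $m$ to grow.
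An agent center cannot, and pentagons are enough.

\begin{theorem}\label{thm:agent-lb}
For all $d\ge2$, $e\ge0$, and $k\ge5e+8$, we have $\aag(k,e,d)=2$.
\end{theorem}
\begin{proof}
The upper bound is Proposition~\ref{prop:greedy}.
For the lower bound, use Example~\ref{ex:beads} with $m=5$, and let $\alpha<2$.
By Lemma~\ref{lem:beads}, it suffices to show that every agent is within distance $\alpha$ of at most two vertices.

A pile is far from all vertices, and a vertex is at distance at least $2$ from every other vertex.
It remains to consider the midpoint $y$ of a side $uv$.
Let $w\notin\{u,v\}$ be a vertex of the same pentagon.
At least one of $wu$ and $wv$ is a diagonal, of length $4\cos(\pi/5)>3$, and the other has length at least $2$.
By the parallelogram law,
\[
\norm{w-y}^2=\frac{\norm{w-u}^2+\norm{w-v}^2}{2}-\frac{\norm{u-v}^2}4>\frac{9+4}2-1>4 .
\]
So $u$ and $v$ are the only vertices within distance $\alpha$ of $y$.
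\end{proof}

In particular, for $k\ge8$ the greedy rule has the best possible worst-case guarantee among rules that select agents in the plane.
This remains true against rules that may select roughly $20\%$ more agents.

\section{Improved Bounds with Spare Centers}\label{sec:spare}

Proposition~\ref{prop:dap} suggests how to use spare free centers: spend them on breaking long chains, so that the remaining agents are confined at a smaller scale.
We begin with a small supply of locations at which to break them.
The next lemma adapts the observation of \citet{nss20} to unequal radii.

\begin{lemma}\label{lem:net}
There are a set $Z\subseteq P$ with $\abs Z\le2k$ and a map $z:P\to Z$, equal to the identity on $Z$, such that every agent $p$ satisfies
\[
r(z(p))\le r(p)\qquad\text{and}\qquad\norm{p-z(p)}\le\sqrt3\,r(p).
\]
\end{lemma}
\begin{proof}
Scan the agents in order of nondecreasing radius.
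If some agent already in $Z$ is within distance $\sqrt3\,r(p)$ of $p$, let $z(p)$ be such an agent.
Otherwise add $p$ to $Z$ and let $z(p)=p$.
The two displayed inequalities hold by construction.
Moreover, distinct $y,y'\in Z$ satisfy $\norm{y-y'}>\sqrt3\max\{r(y),r(y')\}$.

Suppose that an agent $a$ lies in the neighborhoods of three distinct members $y_1,y_2,y_3$ of $Z$, and let $v_i=y_i-a$.
Some pair $i\ne j$ has $\langle v_i,v_j\rangle\ge-\frac12\norm{v_i}\norm{v_j}$.
This is clear if one of the vectors is zero, and otherwise it follows by expanding $\norm{\sum_i v_i/\norm{v_i}}^2\ge0$.
For this pair,
\[
\norm{y_i-y_j}^2\le\norm{v_i}^2+\norm{v_j}^2+\norm{v_i}\norm{v_j}\le3\max\{r(y_i),r(y_j)\}^2,
\]
a contradiction.
Each agent therefore lies in at most two of these neighborhoods, and $\abs Z\cdot n/k\le2n$.
\end{proof}

\begin{theorem}\label{thm:spare-ub}
For all $d\ge1$ and $0\le e<k$,
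\[
\afr(k,e,d)\le2-\frac{1}{10^6\,d^3}\left(\frac{e+1}{k}\right)^2 .
\]
\end{theorem}
\begin{proof}
Take $Z$ and $z$ from Lemma~\ref{lem:net}.
Call an agent $p$ \emph{primary} if $r(p)\le10\,r(z(p))$, and note that all members of $Z$ are primary.
We will serve some primary agents using at most $e$ points of $Z$, serve the others using \dap, and then check that this takes care of everyone else.

Let $\ell=672\,dk/(e+1)$.
For each integer $i$, let $G_i$ be the union of the bounding hyperplanes of an axis-parallel grid with side length $\ell2^i$, translated uniformly at random.
Only finitely many of these grids will matter.
Call a primary agent $p$ \emph{cut} if $B(p,r(p))$ meets $G_i$ for some $i$ with $r(p)/3<2^i\le r(p)$.
Let
\[
X_0=\{z(p):p\text{ is cut}\}.
\]
Every cut agent is $\sqrt3$-served by a point of $X_0$.

We first bound the size of $X_0$.
Suppose that $y=z(p)$ for an agent $p$ who is cut by $G_i$.
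Then $0<r(y)\le r(p)\le10\,r(y)$, and so $r(y)/3<2^i\le10\,r(y)$.
Furthermore,
\[
B(p,r(p))\subseteq B\bigl(y,(1+\sqrt3)\,r(p)\bigr)\subseteq B(y,28\,r(y)),
\]
so the last ball meets $G_i$.
For fixed $y$ and $i$, a union bound over the $d$ coordinates shows that this ball meets $G_i$ with probability at most $56\,d\,r(y)/(\ell2^i)$.
Summing the geometric series gives
\[
\Pr[y\in X_0]\le\frac{56d}{\ell}\sum_{i:\,2^i>r(y)/3}\frac{r(y)}{2^i}<\frac{336d}{\ell}.
\]
Since $\abs Z\le2k$, the expected size of $X_0$ is less than $672\,dk/\ell=e+1$.
Fix grids for which $\abs{X_0}\le e$.

Next, let $D$ be the set of primary agents who are not cut, and let $L=\sqrt d\,\ell\ge6$.
We claim that $D$ is $L$-confined.
Consider an $s$-chain in $D$.
If $s=0$, then all of its agents have the same location.
Otherwise, choose $i$ with $2^i\le s<2^{i+1}$.
Each agent $p$ of the chain satisfies $r(p)/3\le s/2<2^i\le r(p)$.
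As she is not cut, her ball $B(p,r(p))$ lies in a single open cell of $G_i$.
The balls of consecutive agents intersect, so the entire chain lies in one cell.
That cell has diameter $\sqrt d\,\ell2^i\le Ls$, which proves the claim.

By Proposition~\ref{prop:dap}, a set $X_1$ of at most $k$ centers $\alpha_L$-serves every agent in $D$.
Let $X=X_0\cup X_1$.
Then $\abs X\le k+e$, and since $\alpha_L>1.97$, every primary agent is $\alpha_L$-served.
If $p$ is not primary, then $z(p)$ is primary and has radius less than $r(p)/10$.
Hence
\[
\dist(p,X)\le\norm{p-z(p)}+\dist(z(p),X)\le\sqrt3\,r(p)+2\cdot\frac{r(p)}{10}\le\alpha_L\,r(p).
\]
Thus $X$ is $\alpha_L$-fair.
Finally,
\[
2-\alpha_L\ge\frac3{4L^2}=\frac{3}{4\cdot672^2\,d^3}\left(\frac{e+1}k\right)^2\ge\frac1{10^6\,d^3}\left(\frac{e+1}k\right)^2 .\qedhere
\]
\end{proof}

For each fixed $d\ge2$ this matches Theorem~\ref{thm:free-lb} up to a constant factor in the gap to $2$.
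Thus, for small $\varepsilon>0$ and large $k$, guaranteeing the factor $2-\varepsilon$ takes $(1+\Theta(\sqrt\varepsilon))\,k$ free centers.

\section{Conclusion}

The best individual fairness factor that holds for all instances is $2$ in every Euclidean space of dimension at least two, just as it is in general metric spaces.
With agent centers this factor is needed for every $k\ge8$.
With free centers it is never needed, and the available improvement is of order $1/k^2$.

Some quantitative questions remain.
We have not optimized constants, and we do not know whether $k^2(2-\afr(k,0,d))$ converges.
Theorem~\ref{thm:spare-ub} loses a factor of $d^3$ that Theorem~\ref{thm:free-ub} avoids when $e=0$, and it would be interesting to know whether any dependence on the dimension is necessary.
For agent centers, Theorem~\ref{thm:agent-lb} and Lemma~\ref{lem:net} place the budget at which $2$ can first be beaten between roughly $6k/5$ and $2k$; its exact value is open.

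\end{document}
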